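\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}{Problem}

\newcommand{\X}{\mathfrak{X}_{tc}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[No subspace of type 2 or cotype 2]{A weak Hilbert space with no subspace\\ of type 2 or cotype 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a weak Hilbert space with an unconditional basis in which every infinite dimensional subspace fails both type $2$ and cotype $2$. The distances of its $n$-dimensional subspaces to Euclidean space can be made to grow as slowly as one wishes.
\end{abstract}

\maketitle

\section{Introduction}

Weak Hilbert spaces were introduced by G. Pisier \cite{P1}, following his work with V. Milman \cite{MP}. A Banach space $X$ belongs to this class if, for some $\delta,C>0$, each $n$-dimensional subspace of $X$ has a subspace of dimension at least $\delta n$ which is $C$-isomorphic to a Euclidean space and $C$-complemented in $X$. Equivalently, $X$ has weak type $2$ and weak cotype $2$. Such a space has type $p$ and cotype $q$ whenever $p<2<q$. We refer to \cite{P2} for these facts.

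Recall that type $2$ and cotype $2$ are, respectively, the right and the left inequality in
\[
C^{-1}\sum_i\|x_i\|^2\le \mathbb E\Big\|\sum_i\pm x_i\Big\|^2\le C\sum_i\|x_i\|^2 .
\]
By S. Kwapie\'n's theorem \cite{K} the two together characterize Hilbert spaces up to isomorphism. A weak Hilbert space need not have an infinite dimensional subspace satisfying both, as the $2$-convexified Tsirelson space of W. B. Johnson \cite{J2} shows. One can still ask for half of Kwapie\'n's condition: \emph{does every infinite dimensional weak Hilbert space have an infinite dimensional subspace of type $2$ or of cotype $2$?}

We do not know a printed source for this question, but the standard examples leave it open. Johnson's space and the space of S. A. Argyros, K. Beanland and Th. Raikoftsalis \cite{ABR} have type $2$, and their duals have cotype $2$. The spaces of A. Edgington \cite{E} and of G. Androulakis, P. G. Casazza and D. Kutzarova \cite{ACK} are saturated with $\ell_2$. The twisted Hilbert space of J. Su\'arez de la Fuente \cite{Su} contains $\ell_2$, and a finite direct sum of these examples contains its summands. Far from Hilbert space both properties can fail hereditarily: E. Odell and Th. Schlumprecht \cite{OS} built a space such that every $\ell_p$ is finitely representable in every infinite dimensional subspace. This cannot happen in a weak Hilbert space for any $p\ne2$.

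We answer the question in the negative. All spaces in this paper are real.

\begin{thm}\label{main}
There is a Banach space $\X$ with a $1$-unconditional basis and the following properties.
\begin{enumerate}
\item $\X$ is a weak Hilbert space.
\item No infinite dimensional subspace of $\X$ has cotype $2$.
\item No infinite dimensional subspace of $\X$ has type $2$.
\end{enumerate}
\end{thm}

For (1) we use the following criterion, due to N. J. Nielsen and N. Tomczak-Jaegermann \cite{NT} and based on work of Johnson \cite{J1}; see also \cite{ACK}. \emph{Let $X$ have a $1$-unconditional basis. Suppose there is $C$ such that, for every $n$, any $n$ normalized vectors with disjoint supports in $[n,\infty)$ are $C$-equivalent to the unit vector basis of $\ell_2^n$. Then $X$ is a weak Hilbert space.}

\section{Description of $\X$}

The space $c_{00}$ consists of the finitely supported real sequences. It is convenient to index their coordinates by the integers $i\ge2$. We write $Ex$ for the restriction of $x$ to a set $E$. A block sequence is always written $(z_t)_{t\in L}$ with $t=\min\supp z_t$, and $t^+$ denotes the element of $L$ following $t$. Thus $\supp z_t\subset[t,t^+)$.

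The norm of $\X$ is the first of a decreasing sequence of equivalent norms $\|\cdot\|_r$, $r\ge0$. To avoid a clash of notation, the norms of $\ell_1$ and $\ell_2$ are written $\|\cdot\|_{\ell_1}$ and $\|\cdot\|_{\ell_2}$. The number $\|x\|_r$ is the supremum of $\|x\|_\infty$ and of two kinds of expressions. The first kind is
\[
\frac1{m_h}\Big(\sum_l\|E_lx\|_{\max(r,h)}^2\Big)^{1/2},\qquad h\ge0,\quad (E_l)\ \ \Sc_{n_h}\text{-allowable}.
\]
Allowable families are defined in Section 3. Apart from the varying subscript, these are the $2$-convex modified mixed Tsirelson operations used in \cite{ABR}, which go back to \cite{AD,ADKM}. Let $|x|_h$ be the supremum of these expressions when $r=h$. The second kind is
\[
\sum_{u\in F}a_u\,\big|[u,u^+)x\big|_{h_u},\qquad j>r,\quad j<\min F,\quad F\in\Sc_{p_j},\quad h_u\ge u,\quad \rho_j(a)\le1 .
\]
Here $u^+$ is the next element of $F$, or $\infty$ if there is none. The unit ball of the norm $\rho_j$ contains vectors of very large Euclidean length. However, all its members are short on sets of low Schreier complexity. The requirement $h_u\ge u$ is an instance of saturation under constraints, a method of Odell and Schlumprecht \cite{OS} developed further by Argyros and P. Motakis \cite{AM}.

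The second operation is designed to destroy type $2$, and it threatens the other two properties. Each use of it worsens the upper $\ell_2$ estimate needed for (1). This is the reason for the subscripts: they force $j$ to increase along each branch of the computation of a norm, so that the losses form a convergent product. The operation might also enlarge the averages which should disprove cotype $2$. The basic evaluation in Section 6 rules this out. For each $k$, every block subspace contains a vector $y=\sum b_tz_t$ with $\|z_t\|\ge1$, $\sum b_t^2=1$ and
\begin{equation}\label{two}
\frac1{2m_k}\le |y|_k\le\|y\|\le\frac{43}{m_k}.
\end{equation}
The last inequality excludes cotype $2$. The whole chain shows that $|y|_k$ is comparable to $\|y\|$. Hence the second operation acts with full strength on a sequence of such vectors, and this excludes type $2$.

Our argument concerns subspaces only, and it leaves the following open.

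\begin{prob}
Is there an infinite dimensional weak Hilbert space such that no infinite dimensional subspace of a quotient of it has type $2$ or cotype $2$?
\end{prob}

\section{Schreier families and coefficient norms}

Let $\Sc_0$ consist of the singletons and the empty set. Let $\Sc_{q+1}$ consist of the empty set and the unions of $d$ successive members of $\Sc_q$ contained in $[d,\infty)$, for any $d$. These families increase with $q$ and are closed under taking subsets. We use three further properties.

\begin{itemize}
\item[(S1)] If $F\in\Sc_q$ and $\varphi$ is injective on $F$ with $\varphi(t)\ge t$, then $\varphi(F)\in\Sc_q$.
\item[(S2)] A union of any $d$ members of $\Sc_q$ contained in $[d,\infty)$ belongs to $\Sc_{q+1}$. In particular, adding a point to a member of $\Sc_q$ gives a member of $\Sc_{q+1}$, since all our points are at least $2$.
\item[(S3)] If the sets $F_i\in\Sc_q$ are disjoint and $\{\min F_i\}_i\in\Sc_p$, then $\bigcup_iF_i\in\Sc_{p+q}$.
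\end{itemize}

The first is the spreading property. The second is the equality of the Schreier families with their modified versions, proved in \cite{ADKM}. The third follows from the second by induction on $p$.

A finite family of disjoint sets is \emph{$\Sc_q$-allowable} if the minima of its nonempty members form a set in $\Sc_q$. For vectors the term refers to their supports. By (S1), allowability survives when the members are replaced by subsets. For $c\in c_{00}$ put
\[
s_q(c)=\max\{\|Fc\|_{\ell_2}:F\in\Sc_q\}.
\]
Taking square roots of the repeated averages of \cite{AMT}, as in \cite[Section 3]{ABR}, gives the following known fact.

\begin{prop}\label{av}
For every infinite set $L$, every $p\ge1$ and every $\e>0$ there is $c\ge0$ with $\supp c\subset L$, $\supp c\in\Sc_p$, $\|c\|_{\ell_2}=1$ and $s_{p-1}(c)\le\e$.
\end{prop}

\begin{lem}\label{count}
Let $(E_\alpha)$ be $\Sc_q$-allowable and let $G\subset L$ be finite. Suppose there is an injection $t\mapsto\alpha(t)$ on $G$ with $\min E_{\alpha(t)}<t^+$. Then $G\in\Sc_{q+1}$, and $\|Gc\|_{\ell_2}\le2s_q(c)$ for every $c$.
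\end{lem}

\begin{proof}
If $G=\{t_1<\dots<t_d\}$, then $t_{i+1}\ge t_i^+>\min E_{\alpha(t_i)}$. So $G\setminus\{t_1\}\in\Sc_q$ by (S1).
\end{proof}

We now fix the parameters. Put $m_0=2$ and $n_0=1$. For $k\ge1$ choose, in this order,
\begin{enumerate}
\item $M_k=40m_{k-1}^2$;
\item $0<\theta_k<1$ with $\theta_k^{-(2n_{k-1}+1)}\le2^{2^{-k}}$;
\item an integer $p_k\ge n_{k-1}$ with $\theta_k^{p_k}\le(1-\theta_k)M_k^{-4}$;
\item $m_k=\prod_{j=1}^k2^{p_j}M_j$, \ $d_k=\lceil3\log_2m_k\rceil$ \ and \ $n_k=(k+1)d_kp_k$.
\end{enumerate}
With $\kappa_r=\prod_{j>r}\theta_j^{-1}$ we have
\begin{equation}\label{par}
\kappa_r^{\,2n_r+1}\le2,\qquad m_{r+1}\ge M_{r+1}=40m_r^2\qquad(r\ge0).
\end{equation}
For $j\ge1$ define a lattice norm $\rho_j$ on $c_{00}$ by
\[
\rho_j(a)^2=M_j^{-2}\|a\|_{\ell_2}^2+M_j^2\sum_{q\ge0}\theta_j^q\,s_q(a)^2 .
\]

\begin{lem}\label{rho}
The norms $\rho_j$ have the following properties.
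\begin{itemize}
\item[(i)] If $\rho_j(a)\le1$, then $\|a\|_{\ell_2}\le M_j$, and $s_{n_k+1}(a)\le2/M_j$ for every $k<j$. In particular $\|a\|_\infty\le1$.
\item[(ii)] Every infinite set contains the support of some $a\ge0$ with $\supp a\in\Sc_{p_j}$, $\|a\|_{\ell_2}=1$ and $\rho_j(a)\le2/M_j$.
\item[(iii)] If $a^1,\dots,a^n$ are supported in a set $\{u\}\cup[n,\infty)$ and $a=(\sum_l|a^l|^2)^{1/2}$, then $\sum_l\rho_j(a^l)^2\le\theta_j^{-2}\rho_j(a)^2$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the definition, since $\theta_j^{-(n_k+1)}\le2$.

For (ii), apply Proposition \ref{av} with $p=p_j$ and $\e^2=\theta_j^{p_j}$. Then $\sum_q\theta_j^qs_q(a)^2\le2\theta_j^{p_j}/(1-\theta_j)\le2M_j^{-4}$, so $\rho_j(a)^2\le3M_j^{-2}$.

For (iii), fix $q$ and choose $F_l\in\Sc_q$, $F_l\subset\supp a^l$, at which $s_q(a^l)$ is attained. Two applications of (S2) give $\bigcup_lF_l\in\Sc_{q+2}$. Hence $\sum_ls_q(a^l)^2\le s_{q+2}(a)^2$. Multiply by $\theta_j^q$, sum over $q$, and use $\sum_l\|a^l\|_{\ell_2}^2=\|a\|_{\ell_2}^2$.
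\end{proof}

\section{The definition of $\X$ and its basic properties}

\begin{defn}\label{W}
Let $(W_r)_{r\ge0}$ be the smallest family of sets of nonnegative elements of $c_{00}$ which obeys the following rules.
\begin{enumerate}
\item Each $W_r$ contains $0$ and the unit vectors.
\item Let $h\ge0$, let $(f_i)$ be an $\Sc_{n_h}$-allowable family in $W_{\max(r,h)}$, and let $\lambda_i\ge0$ with $\sum\lambda_i^2\le1$. Then $m_h^{-1}\sum_i\lambda_if_i\in W_r$. We call this a \emph{weighted} functional of \emph{weight} $h$. The set of those obtained with $r=h$ is denoted by $V_h$.
\item Let $j>r$, let $F\in\Sc_{p_j}$ with $\min F>j$, and let $a\ge0$ be supported in $F$ with $\rho_j(a)\le1$. For $u\in F$ let $f_u\in V_{h_u}$, where $h_u\ge u$ and $\supp f_u\subset[u,u^+)$. Then $\sum_{u\in F}a_uf_u\in W_r$. We call this an \emph{amplifying} functional of \emph{rank} $j$.
\end{enumerate}
Put $\|x\|_r=\sup\{f(|x|):f\in W_r\}$. The space $\X$ is the completion of $c_{00}$ under $\|\cdot\|=\|\cdot\|_0$.
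\end{defn}

A functional is always considered together with a fixed derivation from these rules. We call the $f_i$, or the $f_u$, its \emph{inputs}. An input with coefficient $0$ is replaced by $0$.

Induction on derivations shows that the sets $W_r$ decrease, that $W_r$ and $V_h$ are closed under restriction to subsets, and that $\|f\|_\infty\le1$ for $f\in W_0$. So the unit vectors form a normalized $1$-unconditional basis for each $\|\cdot\|_r$. We also note that
\begin{equation}\label{sup}
\begin{aligned}
&f\text{ has weight }h&&\Longrightarrow&& f\in W_h\ \text{ and }\ \|f\|_\infty\le1/m_h,\\
&f\text{ has rank }j&&\Longrightarrow&& f\in W_{j-1}\ \text{ and }\ \|f\|_\infty\le1/m_j .
\end{aligned}
\end{equation}

The next lemma gives the upper $\ell_2$ estimate. For weighted functionals the argument is the one in \cite[Section 4]{ABR}.

\begin{lem}\label{split}
Let $E_1,\dots,E_n$ be disjoint subsets of $[n,\infty)$ and let $f\in W_r$. Then $E_lf=\mu_lf^l$, where $f^l\in W_r$, $\supp f^l\subset\supp f$, $\mu_l\ge0$ and $\sum_l\mu_l^2\le\kappa_r^2$. If $f\in V_r$, we can take $f^l\in V_r$.
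\end{lem}

\begin{proof}
We use induction on the derivation of $f$, taking $\mu_l=0$ and $f^l=0$ whenever $E_lf=0$. The case of rule (1) is clear.

Let $f=m_h^{-1}\sum\lambda_if_i$, and write $E_lf_i=\mu_{il}f_i^l$ by the induction hypothesis in $W_{\max(r,h)}$. Put $\mu_l^2=\sum_i\lambda_i^2\mu_{il}^2$ and
\[
f^l=\frac1{m_h}\sum_i\frac{\lambda_i\mu_{il}}{\mu_l}f_i^l .
\]
Rule (2) applies to $f^l$ with the same $r$ and $h$, and $\sum_l\mu_l^2\le\kappa_r^2$.

Let $f=\sum_{u\in F}a_uf_u$ have rank $j>r$. Since $h_u>j$, we can write $E_lf_u=\mu_{ul}f_u^l$ with $f_u^l\in V_{h_u}$ and $\sum_l\mu_{ul}^2\le\kappa_j^2$. Put $a^l_u=a_u\mu_{ul}$ and $\mu_l=\rho_j(a^l)$. Then $f^l=\mu_l^{-1}\sum_ua_u^lf_u^l$ is given by rule (3). If $a_u^l\ne0$ then $u^+>n$, and at most one such $u$ is smaller than $n$. Lemma \ref{rho}(iii) therefore gives
\[
\sum_l\mu_l^2\le\theta_j^{-2}\kappa_j^2\rho_j(a)^2\le\kappa_{j-1}^2\le\kappa_r^2 .\qedhere
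\]
\end{proof}

\begin{prop}\label{est}
Let $x\in c_{00}$ and let $(E_l)$ be $\Sc_p$-allowable.
\begin{itemize}
\item[(a)] $(\sum_l\|E_lx\|_r^2)^{1/2}\le2^p\|x\|_r$.
\item[(b)] If $p\le2n_r+1$, then $\|\sum_lE_lx\|_r\le2(\sum_l\|E_lx\|_r^2)^{1/2}$.
\item[(c)] $\|x\|_k\le\|x\|\le m_k\|x\|_k$ for every $k$.
\item[(d)] If $h\ge r$ and $p\le n_h$, then $(\sum_l\|E_lx\|_r^2)^{1/2}\le m_h^2\|x\|_r$.
\end{itemize}
\end{prop}

\begin{proof}
For $p=1$, rule (2) with $h=0$ gives (a), and Lemma \ref{split} gives (b) with constant $\kappa_r$. An $\Sc_{p+1}$-allowable family splits into $\Sc_p$-allowable subfamilies whose unions are $\Sc_1$-allowable. By induction the constants for general $p$ are $2^p$ and $\kappa_r^p$. Now (\ref{par}) gives (b).

For (c), put $C_r=\prod_{r<j\le k}2^{p_j}M_j$, so that $C_0\le m_k$. We show by induction that $f(|x|)\le C_r\|x\|_k$ for all $f\in W_r$ and all $x$. This is clear if $f\in W_k$. If $f$ has weight $h<k$ and its inputs have supports $A_i$, then
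\[
f(|x|)\le\frac{C_r}{m_h}\Big(\sum_i\|A_ix\|_k^2\Big)^{1/2}\le C_r\|x\|_k
\]
by rule (2) in $W_k$. If $f$ has rank $j$ with $r<j\le k$, its inputs form an $\Sc_{p_j}$-allowable family in $W_j$. By Lemma \ref{rho}(i) and (a), $f(|x|)\le M_jC_j2^{p_j}\|x\|_k\le C_r\|x\|_k$.

Finally, rule (2) gives $(\sum_l\|E_lx\|_h^2)^{1/2}\le m_h\|x\|_r$ under the hypotheses of (d). Combine this with (c).
\end{proof}

Parts (a) and (b), with $p=1$ and $r=0$, verify the criterion quoted in the introduction. This proves Theorem \ref{main}(1).

\section{Rapidly increasing sequences}

From now on all block sequences and all coefficients are nonnegative. We adapt the rapidly increasing sequences of \cite{S,AD,ADKM} to our family of norms. Put
\[
[x]_h=\sup\Big\{\Big(\sum_l\|E_lx\|_h^2\Big)^{1/2}:(E_l)\text{ is }\Sc_{2n_h}\text{-allowable}\Big\}.
\]

\begin{lem}\label{br}
The following hold for every $h$.
\begin{itemize}
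\item[(i)] If $x=\sum c_tz_t$, $\supp c\in\Sc_{n_h}$, and $[z_t]_h\le10$ for $t\in\supp c$, then $[x]_h\le20\|c\|_{\ell_2}$.
\item[(ii)] If $(f_\alpha)$ is an $\Sc_{n_h}$-allowable family of functionals of weight $h$, then $(\sum_\alpha f_\alpha(x)^2)^{1/2}\le[x]_h/m_h$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), Proposition \ref{est}(b) gives $\|E_lx\|_h^2\le4\sum_tc_t^2\|E_lz_t\|_h^2$; sum over $l$. For (ii), the inputs of all the $f_\alpha$ form an $\Sc_{2n_h}$-allowable family in $W_h$, by (S3). Apply the Cauchy--Schwarz inequality to each $f_\alpha$.
\end{proof}

\begin{defn}
A block sequence $(z_t)_{t\in L}$ is a \emph{$k$-RIS} if there are strictly increasing integers $K_t>k$ such that, for every $t\in L$,
\begin{enumerate}
\item $\|z_t\|_k=1$, and $[z_t]_h\le10$ for $k\le h\le K_t$;
\item $m_{K_{t^+}}\ge2^t\|z_t\|_{\ell_1}$.
\end{enumerate}
It is a \emph{strong $k$-RIS} if, in addition, there are $\e_t>0$ with $\sum_tM_{K_t}\e_t\le1$ such that
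\begin{enumerate}
\item[(3)] $(\sum_\alpha f_\alpha(z_t)^2)^{1/2}\le\e_t$ for every $\Sc_{n_{K_t}}$-allowable family $(f_\alpha)$ of weighted functionals whose weights exceed $t$.
\end{enumerate}
\end{defn}

\begin{lem}\label{ris}
Let $(z_t)$ be a $k$-RIS, let $x=\sum c_tz_t$ be a finite sum, and let $(f_\alpha)$ be an $\Sc_q$-allowable family in $W_k$.
\begin{itemize}
\item[(i)] For any choice of $t(\alpha)\in L$,
\[
\Big(\sum_\alpha f_\alpha(c_{t(\alpha)}z_{t(\alpha)})^2\Big)^{1/2}\le2^{q+1}s_q(c).
\]
\item[(ii)] Suppose $f_\alpha$ has weight or rank $h_\alpha$, and put $x_\alpha=\sum_{K_t\ge h_\alpha}c_tz_t$. Then
\[
\Big(\sum_\alpha f_\alpha(x-x_\alpha)^2\Big)^{1/2}\le2^{q+2}s_q(c).
\]
\item[(iii)] Suppose $h\ge k$, $q\le n_h$, $\supp c\in\Sc_{n_h}$, and every $f_\alpha$ is weighted with weight greater than $h$. Then
\[
\Big(\sum_\alpha f_\alpha(x)^2\Big)^{1/2}\le\frac{40\|c\|_{\ell_2}}{m_{h+1}}+2^{q+2}s_q(c).
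\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Lemma \ref{count} applies to $G=\{t(\alpha):f_\alpha(z_{t(\alpha)})\ne0\}$. For each $t$, Proposition \ref{est}(a) gives $\sum_\alpha f_\alpha(z_t)^2\le4^q$. So the left side is at most $2^q\|Gc\|_{\ell_2}\le2^{q+1}s_q(c)$.

(ii) For each $\alpha$ at most one $t$ satisfies $K_t<h_\alpha\le K_{t^+}$. These terms are covered by (i). For the other terms of $x-x_\alpha$ we have $h_\alpha>K_{t^+}$, so $\|f_\alpha\|_\infty\le1/m_{K_{t^+}}$ by (\ref{sup}). As the $f_\alpha$ are disjointly supported, the sum of $f_\alpha(c_tz_t)$ over all these pairs $(\alpha,t)$ is at most
\[
\sum_t\frac{c_t\|z_t\|_{\ell_1}}{m_{K_{t^+}}}\le\|c\|_\infty\le s_q(c).
\]

(iii) Fix $h'>h$. The vector $x_\alpha$ is the same for all $f_\alpha$ of weight $h'$, and Lemma \ref{br} gives $\sum_{h_\alpha=h'}f_\alpha(x_\alpha)^2\le400\|c\|_{\ell_2}^2/m_{h'}^2$. Since $\sum_{h'>h}m_{h'}^{-2}\le4m_{h+1}^{-2}$, the result follows from (ii).
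\end{proof}

The terms of a RIS are supplied by the next proposition. We postpone its proof to the last section.

\begin{prop}\label{flat}
Let $k\le K$, $N=2n_K+1$ and $\e>0$. Let $(z_t)$ be a block sequence with $\|z_t\|_k=1$. There is $x=\sum c_tz_t$ with $\|x\|_k=1$ such that
\[
\supp c\in\Sc_{n_N},\qquad\|c\|_{\ell_2}\le m_N^2,\qquad s_N(c)\le\e,
\]
and $[x]_h\le10$ for $k\le h\le K$.
\end{prop}

\begin{cor}\label{exist}
For every $k$, every block sequence has a block sequence which is a strong $k$-RIS.
\end{cor}

\begin{proof}
Apply Proposition \ref{flat} repeatedly to tails of the normalized sequence. Each time choose $K$ larger than $k$ and the previous value, and so large that condition (2) holds for the preceding vector. This produces a $k$-RIS $(z_t)$.

Now repeat the procedure, starting from $(z_t)$. At step $i$, after choosing $K$, put $N=2n_K+1$ and $\eta=2^{-i}/M_K$. Choose $T\ge N$ and $\e>0$ with
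\[
40m_N^2/m_{T+1}+2^{n_K+2}\e\le\eta .
\]
Apply Proposition \ref{flat} to a tail of $(z_t)$ lying beyond $T$ and beyond the preceding vector. Let $x$ be the result and $u=\min\supp x$. Lemma \ref{ris}(iii), with $h=u$ and $q=n_K$, shows that $x$ satisfies condition (3) with $\e_u=\eta$.
\end{proof}

\section{The basic evaluation}

This section is devoted to the following estimate.

\begin{prop}\label{basic}
Let $k\ge1$, and let $(z_t)_{t\in L}$ be a strong $k$-RIS with $\min L>k$. Let $y=\sum b_tz_t$, where
\[
\supp b\in\Sc_{n_k},\qquad\|b\|_{\ell_2}=1,\qquad s_{n_k-1}(b)\le\e:=2^{-n_k-4}m_k^{-2}.
\]
Then $\|y\|\le43/m_k$. Moreover $g(y)\ge1/(2m_k)$ for some $g\in V_k$ with $\supp g\subset\supp y$.
\end{prop}

We first unfold a functional until its parts of small weight or rank become negligible. Fix $k$. Call a functional \emph{low} if it has weight less than $k$ or rank at most $k$. Put $D_r=\prod_{r<j\le k}2M_j$, and note that $D_0\le m_k$.

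\begin{lem}\label{dec}
Let $f\in W_r$ be nonzero and supported in $(k,\infty)$, and let $d\ge0$. Then $f=\sum_\alpha\gamma_\alpha f_\alpha$, where $\gamma_\alpha>0$, $(f_\alpha)$ is an $\Sc_{dp_k}$-allowable family in $W_0$, and
\[
\sum_\alpha\gamma_\alpha^2\le D_r^2,\qquad
\sum_{f_\alpha\text{ low}}\gamma_\alpha^2\le4^{-d}D_r^2,\qquad
\sum_{f_\alpha\text{ of weight }k}\gamma_\alpha^2\le1 .
\]
\end{lem}

\begin{proof}
If $d=0$ or $f$ is not low, use the single term $f$. Otherwise the nonzero inputs of $f$ form an $\Sc_{p_k}$-allowable family. Decompose each of them with $d-1$ in place of $d$. The resulting family is $\Sc_{dp_k}$-allowable by (S3).

If $f$ is weighted, its inputs lie in $W_r$ and their coefficients have $\ell_2$ norm at most $1/2$. All three bounds follow.

If $f$ has rank $j$, then $r<j\le k$. Its inputs lie in $W_j$ and their coefficients have $\ell_2$ norm at most $M_j$. The first two bounds follow from $M_jD_j\le D_r/2$. For the third, every nonzero input $f_u$ except the first has $u>k$, because $u$ lies beyond the support of the first. Such an input has weight greater than $k$, so it is left undecomposed. Only the first input can therefore contribute terms of weight $k$, and its coefficient is at most $1$.
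\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
Choose $g_t\in W_k$ with $\supp g_t\subset\supp z_t$ and $g_t(z_t)\ge1/2$. Then $g=m_k^{-1}\sum b_tg_t$ has the required properties.

For the upper estimate, let $f\in W_0$ be supported in $\supp y$. Decompose it by Lemma \ref{dec} with $d=d_k$, and put $q=d_kp_k$. Then $q+1\le n_k$, so $s_q(b)\le\e$. By Lemma \ref{br}(i),
\begin{equation}\label{y}
[y]_k\le20 .
\end{equation}
We divide the $f_\alpha$ into five classes. For class $i$ write $\sigma_i=(\sum f_\alpha(y)^2)^{1/2}$, the sum being taken over that class.

\smallskip
\textbf{(1)} \emph{Low functionals.} By Proposition \ref{est}(c) and (\ref{y}), $\sigma_1\le20m_k$. Their contribution to $f(y)$ is at most $2^{-d_k}D_0\sigma_1\le20/m_k$.

\smallskip
\textbf{(2)} \emph{Weight equal to $k$.} By Lemma \ref{br}(ii), $\sigma_2\le20/m_k$. By the third bound in Lemma \ref{dec}, their contribution is at most $20/m_k$.

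\smallskip
\textbf{(3)} \emph{Unit vectors.} Each meets at most one $z_t$. By Lemma \ref{ris}(i), $\sigma_3\le2^{q+1}\e$.

\smallskip
\textbf{(4)} \emph{Weight greater than $k$.} Lemma \ref{ris}(iii) with $h=k$, together with (\ref{par}), gives $\sigma_4\le m_k^{-2}+2^{q+2}\e$.

\smallskip
\textbf{(5)} \emph{Rank greater than $k$.} Write $f_\alpha=\sum_{u\in F_\alpha}a^\alpha_uf_{\alpha,u}$, let $j_\alpha$ be its rank, and put $y_\alpha=\sum_{K_t\ge j_\alpha}b_tz_t$. By Lemma \ref{ris}(ii),
\begin{equation}\label{5a}
\Big(\sum_\alpha f_\alpha(y-y_\alpha)^2\Big)^{1/2}\le2^{q+2}\e .
\end{equation}
Let $H_\alpha$ be the set of $u\in F_\alpha$ whose interval $[u,u^+)$ contains a point of $\supp b$. Write $f_\alpha=f_\alpha'+f_\alpha''$, where $f'_\alpha$ is the sum over $u\in H_\alpha$.

If $H_\alpha=\{u_1<u_2<\cdots\}$, then $u_{i+1}$ exceeds a point of $\supp b$ lying in the interval of $u_i$. Hence $H_\alpha\in\Sc_{n_k+1}$, by (S1) and (S2). Lemma \ref{rho}(i) now gives $\|H_\alpha a^\alpha\|_{\ell_2}\le2/M_{k+1}$. The inputs $f_{\alpha,u}$ with $u\in H_\alpha$, taken over all $\alpha$, form an $\Sc_{q+n_k+1}$-allowable family in $W_k$. Since $q+n_k+1\le2n_k$, the Cauchy--Schwarz inequality and (\ref{y}) yield
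\begin{equation}\label{5b}
\Big(\sum_\alpha f'_\alpha(y_\alpha)^2\Big)^{1/2}\le\frac{2}{M_{k+1}}\,[y]_k\le\frac1{m_k^2}.
\end{equation}

Next fix $t\in\supp b$. Suppose that $u\in F_\alpha\setminus H_\alpha$ and $f_{\alpha,u}(z_t)\ne0$. The interval $[u,u^+)$ meets $[t,\infty)$ and misses $t$. So $u>t$, and the weight of $f_{\alpha,u}$ exceeds $t$. These inputs, taken over all $\alpha$ with $j_\alpha\le K_t$, form an $\Sc_{q+p_{K_t}}$-allowable family. As $K_t>k$, we have $q+p_{K_t}\le2p_{K_t}\le n_{K_t}$. Condition (3) of a strong RIS and the bound $\|a^\alpha\|_{\ell_2}\le M_{K_t}$ give
\[
\Big(\sum_{j_\alpha\le K_t}f''_\alpha(z_t)^2\Big)^{1/2}\le M_{K_t}\e_t .
\]
By the triangle inequality in $\ell_2$,
\begin{equation}\label{5c}
\Big(\sum_\alpha f''_\alpha(y_\alpha)^2\Big)^{1/2}\le\sum_tb_tM_{K_t}\e_t\le\e .
\end{equation}
Adding (\ref{5a}), (\ref{5b}) and (\ref{5c}), we get $\sigma_5\le m_k^{-2}+(2^{q+2}+1)\e$.

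\smallskip
The last three classes together contribute at most
\[
D_0(\sigma_3+\sigma_4+\sigma_5)\le m_k\big(2m_k^{-2}+2^{q+4}\e\big)\le\frac3{m_k}.
\]
Thus $f(y)\le43/m_k$.
\end{proof}

\section{Type and cotype of subspaces}

\begin{proof}[Proof of Theorem \ref{main}, (2) and (3)]
Every infinite dimensional closed subspace of $\X$ contains an isomorphic copy of a block subspace. Changing the signs of coordinates is an isometry. So it suffices to consider the closed span $Y$ of a nonnegative block sequence. By Corollary \ref{exist} and Proposition \ref{av}, for every $k\ge1$ there are $z_t\in Y$ and $y=\sum b_tz_t$ satisfying the hypotheses of Proposition \ref{basic}.

For these vectors $\sum_t\|b_tz_t\|^2\ge1$, whereas $\|\sum_t\pm b_tz_t\|\le43/m_k$ for every choice of signs. Since $k$ is arbitrary, $Y$ does not have cotype $2$.

Now fix $j\ge1$ and put $u_1=j+1$. Given $u_l$, take $y$ and $g$ as in Proposition \ref{basic} for $k=u_l$. Put $w_l=m_ky/43$ and $g_l=g$, and choose $u_{l+1}>\max\supp w_l$. Then
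\[
\|w_l\|\le1,\qquad g_l\in V_{u_l},\qquad g_l(w_l)\ge\tfrac1{86},\qquad\supp g_l\subset\supp w_l\subset[u_l,u_{l+1}).
\]
Let $a$ be given by Lemma \ref{rho}(ii) for the set $\{u_l:l\ge1\}$. By rule (3), the functional $\frac{M_j}2\sum_la_{u_l}g_l$ belongs to $W_0$. Hence, for every choice of signs,
\[
\Big\|\sum_l\pm a_{u_l}w_l\Big\|\ge\frac{M_j}{172},\qquad\text{while}\qquad\sum_l\|a_{u_l}w_l\|^2\le1 .
\]
Since $j$ is arbitrary, $Y$ does not have type $2$.
\end{proof}

\begin{cor}
Let $Y$ be an infinite dimensional subspace of $\X$. Then $Y$ does not embed in $L_p$ for any $1\le p<\infty$. No equivalent norm on $Y$ has a modulus of convexity, or a modulus of smoothness, of power type $2$.
\end{cor}

\begin{proof}
Each of the excluded properties implies type $2$ or cotype $2$; see \cite[Section 1.e]{LT}.
\end{proof}

\begin{cor}
Let $1\le\omega_n\to\infty$. There is a space $X$ with all the properties in Theorem \ref{main} such that $d(E,\ell_2^n)\le16\,\omega_n$ for every $n$ and every $n$-dimensional subspace $E$ of $X$.
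\end{cor}

\begin{proof}
We use the following standard fact \cite{J2}. For each $n$ there is $N(n)$ such that, in a space with a $1$-unconditional basis, every subspace of dimension at most $n$ is $2$-isomorphic to a subspace of the span of at most $N(n)$ disjointly supported vectors.

Choose an infinite set $L$ with at most $\omega_n$ elements below $N(n)$, for every $n$. Let $X$ be spanned by the unit vectors indexed by $L$. The properties in Theorem \ref{main} pass to $X$. Let $E\subset X$ have dimension $n$, and let $P$ be the projection onto the coordinates below $N(n)$. The space $PE$ has dimension at most $\omega_n$, so it is $\omega_n$-isomorphic to a Euclidean space. The space $(I-P)E$ is $8$-isomorphic to a Euclidean space, by the fact above and Proposition \ref{est}(a),(b). Finally, $E$ is $2$-isomorphic to a subspace of $PE\oplus_2(I-P)E$.
\end{proof}

\section{The proof of Proposition \ref{flat}}

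We use a form of R. C. James's blocking argument \cite{Ja}. In our space the norm of an average can be larger as well as smaller than the $\ell_2$ norm of its coefficients. We therefore begin with one long average and select a suitable piece of it.

\begin{proof}[Proof of Proposition \ref{flat}]
\textbf{(1)} \emph{The choice of $x$.} Fix $\eta>0$ with $3\eta\le\e$ and $6\cdot2^N\eta\le1$. By Proposition \ref{av} there is $c^0\ge0$ with support $A\in\Sc_{n_N}$, contained in the index set of $(z_t)$, such that
\[
\|c^0\|_{\ell_2}=1,\qquad s_{n_N-1}(c^0)\le\eta\,m_N^{-2}.
\]
A \emph{segment} is a nonempty set of consecutive elements of $A$. For a segment $I$ put $v_I=\sum_{t\in I}c^0_tz_t$. For $0\le i\le d_N$ put
\[
\varphi_i=\max\Big\{\sum_{I\in\mathcal I}\|v_I\|_k^2:\mathcal I\text{ is an }\Sc_{iN}\text{-allowable family of segments}\Big\}.
\]
We have $N\ge k$ and $Nd_N<n_N$. Proposition \ref{est}(d) therefore gives
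\[
m_N^{-4}\le\|v_A\|_k^2=\varphi_0\le\dots\le\varphi_{d_N}\le m_N^4\varphi_0\le4^{d_N}\varphi_0 .
\]
So $\varphi_{i+1}\le4\varphi_i$ for some $i<d_N$. Let $\mathcal I$ be a family attaining $\varphi_i$.

For a segment $I$, let $\psi(I)$ be the maximum of $\sum_J\|v_J\|_k^2$ over the $\Sc_N$-allowable families of segments $J\subset I$. By (S1) and (S3),
\[
\sum_{I\in\mathcal I}\psi(I)\le\varphi_{i+1}\le4\varphi_i,\qquad
\sum_{I\in\mathcal I}s_N(Ic^0)^2\le s_{(i+1)N}(c^0)^2\le\eta^2\varphi_i .
\]
Consequently some $I\in\mathcal I$ satisfies $\psi(I)+\eta^{-2}s_N(Ic^0)^2\le5\|v_I\|_k^2$.

Put $c=Ic^0/\|v_I\|_k$ and $x=\sum c_tz_t$. For $J\subset I$ put $x_J=\sum_{t\in J}c_tz_t$. Then $\|x\|_k=1$, $\supp c\in\Sc_{n_N}$ and $s_N(c)\le3\eta$. Proposition \ref{est}(d) gives $\|c\|_{\ell_2}\le m_N^2$. Moreover
\begin{equation}\label{five}
\sum_J\|x_J\|_k^2\le5
\end{equation}
for every $\Sc_N$-allowable family of segments $J\subset I$.

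\smallskip
\textbf{(2)} \emph{The estimate of $[x]_h$.} Here we use the idea of the minimum free estimate of \cite[Section 6]{ABR}, which has a precursor in \cite{ADM}. Let $k\le h\le K$ and $p=2n_h$, so that $p+1\le N$. Let $(E_l)$ be $\Sc_p$-allowable. For $t\in I$, let $t^+$ now denote the next element of $I$, or $\infty$ if there is none. Let $G$ be the set of $t\in I$ for which $[t,t^+)$ contains some $\min E_l$.

By Lemma \ref{count}, $G\in\Sc_{p+1}$. Proposition \ref{est}(a),(b) and $\|z_t\|_h\le1$ give
\begin{equation}\label{G}
\Big(\sum_l\|E_lx_G\|_h^2\Big)^{1/2}\le2^p\|x_G\|_h\le2^{p+1}s_N(c)\le1 .
\end{equation}

Let $J_1<J_2<\cdots$ be the maximal segments contained in $I\setminus G$. For $u\ge2$ we have $\min J_u=t^+$ for some $t\in G$. So $(J_u)$ is $\Sc_{p+1}$-allowable, by (S1) and (S2).

If $E_l$ meets $\supp x_{J_u}$, then $\min E_l<\min J_u$, by the definition of $G$. There are fewer than $\min J_u$ such $l$. Hence the sets $E_l\cap\supp x_{J_u}$ form an $\Sc_1$-allowable family. Using Proposition \ref{est}(b), then Proposition \ref{est}(a), and then (\ref{five}), we obtain
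\[
\sum_l\|E_l(x-x_G)\|_h^2\le4\sum_u\sum_l\|E_lx_{J_u}\|_h^2\le16\sum_u\|x_{J_u}\|_k^2\le80 .
\]
Together with (\ref{G}) this gives $[x]_h\le\sqrt{80}+1<10$.
\end{proof}

\end{document}
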